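\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pee}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbf T}
\newcommand{\ret}{\mathbf R}
\newcommand{\ce}{\mathcal C}
\newcommand{\fe}{\mathcal F}
\newcommand{\de}{\mathcal D}
\newcommand{\per}{\mathcal P}
\newcommand{\cl}{\mathsf C}
\newcommand{\si}{\sigma}
\newcommand{\la}{\Lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{\bf The sharp exponential law for patterns\\ in the Ising model at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chazottes and Redig showed that the occurrence time of a large pattern in the plus phase of the Ising model is approximately exponential if the temperature is low enough. We prove this law in every dimension $d\ge2$, at every temperature and in every field, the critical point included. We identify its parameter and the optimal exponent in its error. If the Gibbs measure is unique, the law holds for all times. If two phases coexist, it holds up to an explicit threshold, given by the Cheeger constant of the cube for the surface tension. Beyond this threshold the pattern is avoided through a droplet of the minus phase, and we compute the resulting tail. The main tool is a comparison between the absence of a pattern and a weak magnetic field.
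\end{abstract}

\section{Introduction}

In a well-mixing random field, the volume $\T_A$ that one must inspect before seeing a large pattern $A$ is close to an exponential variable. For random fields this question goes back to Wyner \cite{wyner}. Abadi \cite{abadi} obtained error bounds valid for all patterns for mixing processes, and these were carried over to Gibbs fields in the Dobrushin regime in \cite{acrv}.

Chazottes and Redig \cite{cr} treated the plus phase of the Ising model in zero field for $\beta>\beta_0$, where $\beta_0>\beta_c$ is dictated by a disagreement percolation estimate. Their main theorem gives, for each pattern $A$ on a cube of side $n$, a number $\lambda_A$ bounded away from $0$ and $\infty$ such that
\begin{equation}\label{old}
\Big|\pee\Big(\T_A\ge\frac{t}{\lambda_A\pee(A)}\Big)-e^{-t}\Big|\le e^{-ct}e^{-c'n^d}
\qquad\text{for } t<e^{\kappa n^d},
\end{equation}
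with unspecified constants $c,c',\kappa>0$. Related laws are known for large clusters \cite{hr}, for large contours \cite{fp}, and for fixed patterns made rare by a diverging potential \cite{coupier}. We know of no later improvement of \eqref{old}.

Here we remove the condition on the temperature and the field, and we determine the parameter, the error and the range of $t$. The parameter is an extremal index, and it tends to $1$ uniformly in $A$. Away from the critical point the error is exactly of order $n\pee(A)^{1/d}$. At the critical point the exponent $1/d$ survives if $d\ge3$, and becomes $1/8$ if $d=2$. The range of $t$ is unlimited unless two phases coexist and $A$ is rarer in the minus phase. In that case there is a sharp threshold, which for the all-plus pattern is asymptotic to an explicit constant times $\pee(A)^{1-d}$. We find the logarithmic asymptotics of the tail on both sides of it. The threshold is the counterpart of the critical box size that Schonmann and Shlosman \cite{ss} found for the planar model in a weak field. As a by-product we obtain the exponential law for repetitions of all patterns, whereas \cite{cr} requires a condition on self-overlaps.

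We do not iterate a mixing estimate as in \cite{acrv,cr}. Using only the Markov property, we show that the probability of not seeing $A$ is close to $\E e^{-G}$, where $G$ is a sum of conditional probabilities of occurrence. Each spin has a very small influence on $G$, so $G$ can be compared with a weak magnetic field. Without phase coexistence, correlation inequalities finish the proof. With coexistence, we show that $G$ is essentially an affine function of the volume occupied by the minus phase, and we apply the Wulff theory.

Section \ref{setup} fixes the notation and states the known results that we use. Section \ref{results} contains the theorems and Section \ref{proofs} their proofs.

\section{Notations, definitions}\label{setup}

\subsection{Configurations, Ising model}

Let $d\ge2$. We write $|x|$ for the maximum norm, which is also used for diameters, and $<$ for the lexicographic order on $\Z^d$. Put
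\[
\la_r=[-r,r]^d\cap\Z^d,\qquad \ce_n=[0,n]^d\cap\Z^d,\qquad W_L=[0,L-1]^d\cap\Z^d .
\]
For finite $\la$, the measure $\pee^\pm_\la$ has weights $\exp(\beta\sum_{\langle xy\rangle}\si_x\si_y+h\sum_x\si_x)$, with all spins outside $\la$ equal to $\pm1$. Its limit as $\la\uparrow\Z^d$ is $\pee^\pm$, and $\pee=\pee^+$. By symmetry we take $h\ge0$. We speak of \emph{coexistence} if $h=0$ and $\beta>\beta_c$. In all other cases $\pee^+=\pee^-$ (see \cite{ads} for the critical point $(\beta_c,0)$).

The constants $c,C>0$ may change from line to line. They depend only on $d,\beta,h$ and, where present, $\eta$. Let $\fe_\la$ be generated by the spins in $\la$. The Gibbs property gives, for every configuration $\zeta$ on a finite set $\la$,
\begin{equation}\label{fe}
e^{-C|\la|}\le\pee^\pm(\si_\la=\zeta\mid\fe_{\la^c})\le e^{-c|\la|}.
\end{equation}
Also, changing the boundary condition on a cube of side $r$ multiplies probabilities by at most $e^{Cr^{d-1}}$.

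\subsection{Patterns, occurrence and repetition times}

A pattern is a configuration $A$ on $\ce_n$. Let $A_x$ be the event that its translate is seen on $x+\ce_n$; we identify $A$ with $A_0$. The occurrence time $\T_A$ is the volume of the first cube $\ce_k$ that contains a translate of $A$. The repetition time $\ret_A$ is the volume of the first one that contains two. As in \cite{cr}, $A$ is \emph{good} if $A_0\cap A_x=\varnothing$ for $0<|x|<n/2$. Put
\[
F_A(L)=\pee\big(\T_A>(L+n)^d\big)=\pee\Big(\bigcap_{x\in W_L}A_x^c\Big).
\]
To count a clump of overlapping occurrences only once (see \cite{agg,obrien}), we use
\[
B_x=A_x\setminus\bigcup_{y<x,\ |y-x|\le n}A_y .
\]
Throughout,
\[
p=\pee(A),\quad \lambda_A=\pee(B_0\mid A),\quad q=\pee(B_0)=\lambda_Ap,\quad q^-=\pee^-(B_0),\quad \delta=q-q^- .
\]

\subsection{Correlations}

We use the FKG and GHS \cite{ghs} inequalities freely. Let $\chi(r)=\sum_{|x|\le r}\Cov(\si_0,\si_x)$. Away from the critical point $\chi$ is bounded \cite{abf,dgr}. At the critical point, the infrared bound \cite{fss} and the planar estimate $\E\si_0\si_x\asymp|x|^{-1/4}$ \cite{mw} give
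\begin{equation}\label{chi}
\chi(r)\le Cr^2\quad(d\ge3),\qquad \chi(r)\le Cr^{7/4}\quad(d=2).
\end{equation}
Finally, there is $a_d\in(0,1)$ such that the magnetization at $\beta_c$ satisfies
\begin{equation}\label{iso}
m(\beta_c,h)\le Ch^{a_d},\qquad 0<h\le1 .
\end{equation}
This is proved in \cite{cgn} for $d=2$, in \cite{af} for $d\ge4$, and in the recent preprint \cite[Corollary 1.3]{pei} for $d=3$.

\subsection{Mixing and surface tension at low temperatures}\label{low}

Assume coexistence, and let $m^*=\E\si_0$. Let $\omega$ be the infinite-volume FK-Ising configuration, whose law is unique \cite{b06}. Give the spin $+$ to its infinite cluster and independent fair signs to its finite clusters. The resulting spins have law $\pee$ \cite{grimmett}, and we also write $\pee$ for the joint law. Giving the spin $-$ to the infinite cluster produces $\pee^-$, and $\pee(0\leftrightarrow\infty)=m^*$. The following four facts hold for every $\beta>\beta_c$.

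\medskip\noindent{\bf Mixing} (\cite{dgr} for $d\ge3$; \cite{alex} and duality for $d=2$). If $E$ depends on the edges in $\la_k$ and $E'$ on the edges outside $\la_{2k}$, then
\begin{equation}\label{mix}
|\pee(E\cap E')-\pee(E)\pee(E')|\le Ce^{-ck}\,\pee(E)\pee(E').
\end{equation}

\noindent{\bf Good blocks} (\cite{pis,b05} for $d\ge3$; \cite{cm} for $d=2$). Tile $\Z^d$ by the blocks $Q_z=kz+W_k$. Call $z$ \emph{good at scale $k$} if the restriction of $\omega$ to $kz+\la_{10k}$ has exactly one cluster of diameter at least $k$, and this cluster meets $Q_{z'}$ whenever $|z'-z|\le1$. For $k$ large and every finite $\Gamma\subset\Z^d$,
\begin{equation}\label{good}
\begin{gathered}
\pee(z\text{ is bad}\mid\text{edges outside }kz+\la_{20k})\le e^{-ck},\\
\pee(\text{all }z\in\Gamma\text{ are bad})\le e^{-ck|\Gamma|}.
\end{gathered}
\end{equation}
The second bound follows from the first. If $z$ is good, then exactly one cluster of $\omega$ of diameter at least $k$ meets $kz+\la_{2k}$. We call it the \emph{cluster of $z$}. Adjacent good sites have the same cluster.

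\medskip\noindent{\bf Surface tension} (see \cite{biv,wouts}). Let $\tau(\nu)>0$ be the surface tension in the direction $\nu$, and $\tau_1$ its value along an axis. Its homogeneous extension is a norm. For fixed $\alpha>0$ and a slab $[0,r]^{d-1}\times[0,\alpha r]$,
\begin{equation}\label{slab}
\pee(\text{no open path in the slab joins its top and bottom})\ge e^{-(\tau_1+o(1))r^{d-1}}.
\end{equation}
For a set $U$ of finite perimeter let $\per(U)=\int_{\partial^*U}\tau(\nu)\,d\mathcal H^{d-1}$. Define
\[
s_*=\inf_{U\subset[0,1]^d,\ |U|>0}\frac{\per(U)}{|U|},\qquad
\Phi(s)=\sup_{U\subset[0,1]^d}\big(s|U|-\per(U)\big).
\]
Thus $s_*\in(0,\infty)$ is the Cheeger constant of the unit cube. The function $\Phi$ is convex, and it vanishes exactly for $s\le s_*$. By lower semicontinuity of $\per$, the function $s-\Phi(s)$ increases to $\per([0,1]^d)=2d\tau_1$.

\medskip\noindent{\bf Large deviations} (\cite{b99,cp} with \cite{b05,b06} for $d\ge3$; see \cite{biv,cerf} for accounts covering $d=2$). Under $\pee^+_{\la_N}$ the measure $N^{-d}\sum_{x\in\la_N}\si_x\delta_{x/N}$ satisfies a large deviation principle with speed $N^{d-1}$. The rate is $\per(U)$ at the density $m^*(1-2\cdot1_U)$, $U\subset[-1,1]^d$, and is infinite elsewhere. Intersecting $U$ with a convex set does not increase $\per(U)$. So Varadhan's lemma gives, for $s\ge0$ and each integer $R\ge2$,
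\begin{equation}\label{ldp}
\lim_{L\to\infty}L^{1-d}\log\E^+_{\la_{RL}}e^{sY_L/L}=\Phi(s),\qquad\text{where }Y_L=\sum_{x\in W_L}\frac{m^*-\si_x}{2m^*}.
\end{equation}

\section{Results}\label{results}

\subsection{Exponential laws}

If $\delta\le0$, which is always the case without coexistence, put $L_A=t_A=\infty$. If $\delta>0$, put
\[
L_A=s_*/\delta,\qquad t_A=qL_A^d .
\]

\begin{theorem}[Occurrence times]\label{main}
Let $d\ge2$, $\beta,h\ge0$ and $\eta\in(0,1)$. There are $c,C>0$ such that the following holds for all large $n$ and all patterns $A$ on $\ce_n$. We have $1-e^{-cn^{d-1}}\le\lambda_A\le1$, and for $0\le t\le(1-\eta)t_A$,
\begin{equation}\label{maineq}
\Big|\pee\Big(\T_A\ge\frac t{\lambda_A\pee(A)}\Big)-e^{-t}\Big|\le Ce^{-t/2}\rho_A,
\end{equation}
where
\[
\rho_A=\begin{cases}
e^{Cn}\,\pee(A)^{1/8}&\text{at the critical point if }d=2,\\
e^{Cn^2}\,\pee(A)^{1/3}&\text{at the critical point if }d=3,\\
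n\,\pee(A)^{1/d}&\text{in all other cases.}
\end{cases}
\]
Moreover, for all integers $1\le L\le(1-\eta)L_A$,
\begin{equation}\label{logeq}
\big|\log F_A(L)+qL^d\big|\le qL^d\big(e^{-cn^{d-1}}L^{-1}+e^{Cn^{d-1}}p^{\,a}\big),
\end{equation}
where $a=a_d$ at the critical point and $a=1$ elsewhere.
\end{theorem}

Since $p\le e^{-cn^d}$, we have $\rho_A\le e^{-cn^d}$. Under coexistence $t_A\ge s_*^dp^{1-d}$. So \eqref{maineq} contains \eqref{old}. Flipping all spins of $A$ changes the sign of $\delta$, so the range is unlimited for at least one of the two patterns.

\begin{theorem}[Repetition time]\label{rep}
In the setting of Theorem \ref{main}, for $0\le t\le(1-\eta)t_A$,
\[
\Big|\pee\Big(\ret_A\ge\frac t{\lambda_A\pee(A)}\ \Big|\ A\Big)-e^{-t}\Big|\le e^{-ct}e^{-c\ell},
\]
where $\ell=n^d$ if $A$ is good and $\ell=n^{d-1}$ otherwise.
\end{theorem}

\begin{remark}
The preprint \cite{pei} is used only at the critical point in $d=3$, and only for large $t$. For $t\le p^{-1/4}$ the proofs need only \eqref{chi}.
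\end{remark}

\subsection{Optimality of the error}

No other choice of the parameter improves the power of $\pee(A)$. Let
\[
D_A=\inf_{\lambda>0}\ \sup_{t\ge0}\Big|\pee\Big(\T_A\ge\frac t{\lambda\pee(A)}\Big)-e^{-t}\Big|.
\]
Theorem \ref{main} and monotonicity in $t$ give $D_A\le C\rho_A$.

\begin{theorem}\label{opt}
Let $n$ be large. At the critical point in $d=2$, the all-plus pattern satisfies $D_A\ge e^{-Cn}\pee(A)^{1/8}$. At the critical point in $d=3$, every pattern satisfies $D_A\ge c\,\pee(A)^{1/3}$. In all other cases, every pattern satisfies $D_A\ge c\,n\,\pee(A)^{1/d}$.
\end{theorem}

In the first two cases the upper and lower bounds differ by a factor $e^{O(n^{d-1})}=\pee(A)^{o(1)}$, which we do not determine.

\subsection{The tail at phase coexistence}

Suppose the minus phase fills a fraction $U$ of the cube. This costs surface energy, but it changes the intensity of occurrences there from $q$ to $q^-$. The best compromise is
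\begin{align*}
I_A(L)&=\inf_{U\subset[0,1]^d}\Big(qL^d(1-|U|)+q^-L^d|U|+L^{d-1}\per(U)\Big)\\
&=qL^d-L^{d-1}\Phi(\delta L).
\end{align*}

\begin{theorem}\label{tail}
Let $h=0$ and $\beta>\beta_c$. As $n\to\infty$, uniformly in the pattern $A$ and in $L\ge1$,
\begin{equation}\label{taileq}
\log F_A(L)=-I_A(L)+o(L^{d-1})+O\big(e^{Cn^{d-1}}p^2L^d\big)
\end{equation}
and
\begin{equation}\label{taileq2}
\log F_A(L)=-(1+o(1))\,I_A(L).
\end{equation}
\end{theorem}

\begin{remark}
The threshold in Theorem \ref{main} is sharp for every pattern with $\delta\ge p^{2-\eta}$. Indeed, if $L\ge(1+\eta)L_A$, then $\Phi(\delta L)\ge c\,\delta L$ by convexity. So \eqref{taileq} gives $\log F_A(L)+qL^d\ge c\,\delta L^d$, and \eqref{logeq} fails.
\end{remark}

\begin{remark}
Let $A$ be the all-plus pattern and $j(\omega)$ the number of finite clusters meeting $\ce_n$. Since $2^{-j}$ is increasing in $\omega$, the FKG inequality gives
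\[
\pee^-(A)=\E[2^{-j};\ce_n\nleftrightarrow\infty]\le\pee(A)\,\pee(\ce_n\nleftrightarrow\infty)=o(p).
\]
Hence $t_A=(1+o(1))s_*^d\,\pee(A)^{1-d}$. By \eqref{taileq2}, the bound $\pee(\T_A>t/\pee(A))\le e^{-ct}$ for all $t$, stated in Section 4.9 of the arXiv version of \cite{cr}, cannot hold with $c$ independent of $n$.
\end{remark}

\section{Proofs}\label{proofs}

From here on $n$ is large. We write $O^*(y)$ for a quantity bounded in absolute value by $e^{Cn^{d-1}}y$, and $\bar X=X-\E X$.

\subsection{The parameter}

If $x\ne0$, the cube $x+\ce_n$ has at least $n^{d-1}$ sites outside $\ce_n$. If $|x|\ge n/2$, it has at least $n^d/2$. By \eqref{fe},
\begin{equation}\label{overlap}
\pee(A_x\mid A)\le e^{-cn^{d-1}}\quad(x\ne0),\qquad \pee(A_x\mid A)\le e^{-cn^d}\quad(|x|\ge n/2).
\end{equation}
Summing over $x\in\la_n\setminus\{0\}$ gives $1-\lambda_A\le e^{-cn^{d-1}}$. The same holds under $\pee^-$.

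Let $\ep$ be the maximum of $\pee(A\mid\fe_{\ce_n^c})$ over all boundary conditions. Then
\begin{equation}\label{sizes}
e^{-Cn^d}\le p\le e^{-cn^d},\qquad \ep=O^*(p),\qquad e^{-Cn^{d-1}}p\le q^-\le\ep .
\end{equation}

\subsection{Conditional intensities}

Let $W$ be finite and $x\in W$. Define $B^W_x$ as $B_x$, but using only sites $y\in W$. Then $B_x\subset B^W_x\subset A_x$, and $B_x^W$ depends on the spins in $x+\la_{2n}$. Looking at the first occurrence in $W$ shows that $\bigcup_{x\in W}B^W_x=\bigcup_{x\in W}A_x$. Put
\[
g^W_x=\pee\big(B^W_x\mid\fe_{(x+\la_{2n})^c}\big),\qquad G^W=\sum_{x\in W}g^W_x .
\]
The function $g^W_x$ takes values in $[0,\ep]$, and depends only on the spins in $x+\la_{2n+1}$.

Conditional intensities are a standard tool in Poisson approximation of Gibbs processes \cite{schst}. The next lemma is multiplicative, so it remains useful for arbitrarily large $W$. Its first step is the induction of the Lov\'asz local lemma \cite{el}.

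\begin{lemma}\label{cox}
For every finite $W$,
\[
\Big|\log\pee\Big(\bigcap_{x\in W}A_x^c\Big)-\log\E e^{-G^W}\Big|\le Cn^d\ep^2|W| .
\]
If $W\cap\la_{10n}=\varnothing$, the same holds for $\pee(\cdot\mid A)$ in place of $\pee$.
\end{lemma}

\begin{proof}
Let $b_x$ be the indicator of $B^W_x$. For $s\in[0,1]$ and $S\subset W$ put
\[
w_x=(1-sb_x)\,e^{-(1-s)g^W_x},\qquad w_S=\prod_{x\in S}w_x,\qquad Z_S=\E w_S .
\]
Then $0\le w_x\le1$ and $1-w_x\le b_x+\ep$. We must compare the values of $Z_W$ at $s=0$ and $s=1$. Write $S(x,r)=S\setminus(x+\la_r)$ and $N_1=|\la_{10n}|$.

We claim that $Z_{S\cup\{x\}}\ge(1-4\ep)Z_S$ for $x\in W\setminus S$, and argue by induction on $|S|$. The induction hypothesis gives
\begin{equation}\label{lll}
Z_{S(x,10n)}\le(1-4\ep)^{-N_1}Z_S\le2Z_S .
\end{equation}
Since $w_{S(x,10n)}$ does not depend on the spins in $x+\la_{6n}$,
\[
Z_S-Z_{S\cup\{x\}}\le\E\big[w_{S(x,10n)}(b_x+\ep)\big]\le2\ep Z_{S(x,10n)}\le4\ep Z_S .
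\]
This proves the claim, and with it \eqref{lll} for all $S\subset W$.

Next, $\partial_sZ_W=\sum_x\E[w_{W\setminus\{x\}}\partial_sw_x]$, where
\[
\partial_sw_x=(g^W_x-b_x)+e_x,\qquad e_x=b_x\big(1-e^{-(1-s)g^W_x}\big)-g^W_x(1-w_x).
\]
Note that $|e_x|\le\ep(b_x+\ep)$. As $w_{W(x,5n)}$ does not depend on the spins in $x+\la_{2n}$, we have $\E[w_{W(x,5n)}(g^W_x-b_x)]=0$. Also,
\[
0\le w_{W(x,5n)}-w_{W\setminus\{x\}}\le w_{W(x,10n)}\sum_y(b_y+\ep),
\]
where the sum is over $y\in W$ with $0<|y-x|\le5n$. Therefore
\[
\big|\E[w_{W\setminus\{x\}}\partial_sw_x]\big|\le\E\Big[w_{W(x,10n)}(b_x+\ep)\Big(\ep+\sum_y(b_y+\ep)\Big)\Big].
\]
If $|y-x|\le n$, then $b_xb_y=0$. Otherwise $x+\ce_n$ and $y+\ce_n$ are disjoint subsets of $x+\la_{6n}$. In both cases the conditional mean of $b_xb_y$, given the spins outside $x+\la_{6n}$, is at most $\ep^2$. So the last display is at most $4N_1\ep^2Z_{W(x,10n)}\le8N_1\ep^2Z_W$. Hence $|\partial_s\log Z_W|\le8N_1\ep^2|W|$, and we integrate over $s$.

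Only the conditional laws in the cubes $x+\la_{6n}$, $x\in W$, were used. This gives the last assertion.
\end{proof}

Now take $W=W_L$. Define $g_x$ as $g^W_x$, but with $B_x$ in place of $B^W_x$, and let $G=\sum_{x\in W_L}g_x$. The $g_x$ are translates of $g_0$, and
\[
\E g_0=q,\qquad \E^-g_0=q^-,
\]
because $\pee$ and $\pee^-$ have the same conditional probabilities. We have $g_x\le g_x^W$, with equality for all but at most $2dnL^{d-1}$ sites $x$. Lemma \ref{cox} thus yields
\begin{align}
\log F_A(L)&=\log\E e^{-G}+O^*(pL^{d-1}+p^2L^d),\label{both}\\
\log F_A(L)&\le-qL^d+\log\E e^{-\bar G}+O^*(p^2L^d),\label{upper}\\
\log F_A(L)&\ge-qL^d-2dn(p-q)L^{d-1}-O^*(p^2L^d).\label{lower}
\end{align}
The last line is Jensen's inequality for $G^W$. Since $2dn(p-q)\le e^{-cn^{d-1}}q$, the estimate \eqref{logeq} reduces to
\begin{equation}\label{goal}
\log\E e^{-\bar G}\le O^*(p^{1+a}L^d)\qquad\text{for }L\le(1-\eta)L_A .
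\end{equation}

\subsection{Comparison with a weak field}

Put
\[
X=\ep\sum_{x\in W_L}\ \sum_{y\in x+\la_{2n+1}}\si_y,\qquad \psi(u)=\log\E e^{u\bar X},\qquad N=|\la_{2n+1}| .
\]
The following is an exponential form of Newman's domination argument \cite{newman}.

\begin{lemma}\label{field}
For all real $u$, $\log\E e^{u\bar G}\le\psi(u)+\psi(-u)$. In particular $\Var G\le2\Var X$.
\end{lemma}

\begin{proof}
The functions $G_\pm=(X\pm G)/2$ are increasing, because $0\le g_x\le\ep$. For real $v$, the Jensen and FKG inequalities give
\[
\E e^{v\bar G_\pm}\le\E e^{v\bar G_+}\,\E e^{v\bar G_-}\le\E e^{v\bar X}.
\]
Of the two factors in $e^{u\bar G}=e^{u\bar G_+}e^{-u\bar G_-}$, one is increasing and the other decreasing. So $\E e^{u\bar G}\le\E e^{u\bar G_+}\,\E e^{-u\bar G_-}\le e^{\psi(u)+\psi(-u)}$.
\end{proof}

Tilting $\pee$ by $e^{uX}$ adds a field of size at most $|u|\ep N$ on a cube $\la$ of diameter at most $L+5n$. Writing $\Cov_u$ for the tilted covariance, we have
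\begin{equation}\label{second}
\psi''(u)\le\ep^2N^2L^d\max_{y\in\la}\sum_{z\in\la}\Cov_u(\si_y,\si_z).
\end{equation}

Suppose $h>0$ and $|u|\le1$. The total field is then at least $h/2$. Add a further field $v\in[-h/2,0]$ on $\la$. By GHS, the mean of $\si_y$ is a concave function of $v$, and its values lie in $[0,1]$. Its derivative at $v=0$ is the sum in \eqref{second}, which is therefore at most $2/h$. This proves \eqref{goal} for $h>0$.

Suppose $h=0$ and $\beta\le\beta_c$. Then $\psi$ is even, and GHS gives $\Cov_u(\si_y,\si_z)\le\Cov(\si_y,\si_z)$. Hence, for all real $u$,
\begin{equation}\label{subg}
\log\E e^{u\bar G}\le u^2\,O^*\big(p^2L^d\chi(L+5n)\big).
\end{equation}
This proves \eqref{goal} for $\beta<\beta_c$. At $\beta_c$, convexity and monotonicity in the field give
\[
\psi(1)\le\psi'(1)\le\ep NL^d\,m(\beta_c,\ep N),
\]
and \eqref{goal} follows from \eqref{iso}.

\subsection{Finite clusters and local phases}

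In this subsection and the next we assume coexistence. Let $K$ be a large integer. A cluster is \emph{large} if it is infinite or has diameter at least $K$. We begin with a Peierls estimate in the manner of \cite{pis}.

\begin{lemma}\label{peierls}
Let $\la$ be finite, and let $\de$ be the union of the finite large clusters meeting $\la$. There is $c_1>0$, independent of $K$ and $\la$, such that
\[
\E\exp\big(c_1|\de|^{(d-1)/d}\big)\le\exp\big(|\la|e^{-cK}\big).
\]
In particular $\pee(\de\ne\varnothing)\le C|\la|e^{-cK}$.
\end{lemma}

\begin{proof}
We use blocks at a fixed scale $k\le K$, chosen below. For a cluster $\cl\subset\de$ let $\hat\cl=\{z:Q_z\cap\cl\ne\varnothing\}$. Let $\gamma(\cl)$ be the set of $z\in\hat\cl$ adjacent to the infinite component of $\hat\cl^c$. This set is $*$-connected \cite[Lemma 2.1]{dp}. All its sites are bad: if $z\in\hat\cl$ is good, then $\cl$ is the cluster of $z$, and all neighbours of $z$ lie in $\hat\cl$.

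Every half-line parallel to an axis and starting in $\hat\cl$ meets $\gamma(\cl)$. Let $\Gamma$ be the union of the sets $\gamma(\cl)$. Each coordinate projection of $\bigcup\hat\cl$ has at most $|\Gamma|$ points, so the Loomis--Whitney inequality gives $|\de|^{(d-1)/d}\le k^{d-1}|\Gamma|$.

Moreover, a $*$-component of $\Gamma$ of size $j$ has $j\ge K/k$, and comes within distance $j$ of the index of a block meeting $\la$. There are at most $|\la|C_0^j$ such sets of size $j$, with $C_0=C_0(d)$. Summing over families of disjoint such sets and using \eqref{good}, we get
\[
\E e^{|\Gamma|}\le\exp\Big(|\la|\sum_{j\ge K/k}\big(C_0e^{1-ck}\big)^j\Big).
\]
Choose $k$ with $C_0e^{1-ck}\le e^{-2}$, and put $c_1=k^{1-d}$. For the last assertion, apply the first to single sites and take a union bound.
\end{proof}

We measure the volumes of the two phases in $W_L$ by
\[
V^\pm=\frac1{m^*}\,\#\{x\in W_L:\ x\text{ lies in a large cluster and }\si_x=\pm1\}.
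\]
The next lemma says that a sum of local functions is determined by these two volumes, up to Gaussian fluctuations. The phase labels in its proof are a usual device of the Wulff theory \cite{biv}.

\begin{lemma}\label{replace}
Let $f$ be a function of the spins in $\la_K$, with translates $f_x$ and means $f^\pm=\E^\pm f$. Put
\[
\Delta_f=\sum_{x\in W_L}f_x-f^+V^+-f^-V^- .
\]
Then, for all $L\ge1$,
\[
\log\E e^{\Delta_f}\le CL^d\big(K^d\|f\|_\infty^2+e^{-cK}\big).
\]
\end{lemma}

\begin{proof}
Since $|\Delta_f|\le C\|f\|_\infty L^d$, we may assume that $\|f\|_\infty\le K^{-d}$. Let $(\xi_x)$ be independent fair signs, and give each finite cluster the sign of its first site. For $u=\pm$, let $\si^u$ be obtained from $\si$ by giving the spin $u$ to all large clusters. Put
\[
\zeta^u_x=f_x(\si^u)-\frac{f^u}{m^*}\,1\{x\text{ lies in a large cluster}\}.
\]
This variable depends only on $(\omega,\xi)$ in $x+\la_{2K}$, and $|\zeta^u_x|\le C\|f\|_\infty$. Unless a finite large cluster meets $x+\la_K$, its value is unchanged if ``large'' is replaced by ``infinite''. After this replacement its mean is zero. By Lemma \ref{peierls} and \eqref{mix}, the conditional mean of $\zeta^u_x$, given $(\omega,\xi)$ outside $x+\la_{4K}$, is therefore at most $C\|f\|_\infty e^{-cK}$ in absolute value.

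Let $(u_x)$ be deterministic signs. Split $W_L$ into its $(7K)^d$ classes modulo $7K$. We apply H\"older's inequality across the classes, and Hoeffding's lemma successively to the terms of each class. This gives
\begin{equation}\label{hoeff}
\log\E\exp\Big(2\sum_{x\in W_L}\zeta^{u_x}_x\Big)\le CL^d\big(K^d\|f\|_\infty^2+e^{-cK}\big)=:H .
\end{equation}

Now consider the blocks at scale $K$ that meet $W_L$, and let $\Gamma$ be the set of bad ones. Label each good block by the spin of its cluster, and each bad block by $+$. Let $u_x$ be the label of the block containing $x$. If this block is good, then $\si=\si^{u_x}$ on $x+\la_K$, so the contribution of $x$ to $\Delta_f$ is $\zeta^{u_x}_x$. Hence
\[
\Delta_f\le\sum_{x\in W_L}\zeta^{u_x}_x+C|\Gamma| .
\]
The label is constant on each connected component of good blocks. If $\Gamma\ne\varnothing$, there are at most $2d|\Gamma|$ components, and so at most $4^{d|\Gamma|}$ labellings. If $\Gamma=\varnothing$, the label is constant. It is $-$ with probability at most $Ce^{-cK}$, by Lemma \ref{peierls}. We sum over $\Gamma$ and the labelling, and use the Cauchy--Schwarz inequality with \eqref{hoeff} and \eqref{good}:
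\[
\E e^{\Delta_f}\le e^{H/2}\Big(1+Ce^{-cK}+\sum_{\Gamma\ne\varnothing}\big(Ce^{-cK}\big)^{|\Gamma|}\Big)\le e^{H/2}\exp\big(CL^de^{-cK}\big).\qedhere
\]
\end{proof}

\subsection{Droplets in infinite volume}

We first transfer \eqref{ldp} to $\pee$, by cutting along a thin section as in \cite{biv}.

\begin{lemma}\label{infvol}
For every $s\ge0$, $\ \lim_{L\to\infty}L^{1-d}\log\E e^{sY_L/L}=\Phi(s)$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $s$. The function $\Xi=e^{sY_L/L}$ is decreasing in the spins. So $\E\Xi\ge\E^+_{\la_{2L}}\Xi$, and \eqref{ldp} gives the lower bound.

For the upper bound, define $\de$ as in Lemma \ref{peierls} with $\la=W_L$ and $K=L$. We have $\Xi\le e^{CL^{d-1}}$, and $\E\Xi\ge1$ by Jensen's inequality. So that lemma provides a constant $b$ such that
\[
\E\Xi\le2\,\E\big[\Xi;\,|\de|\le bL^d\big].
\]
Let $\Xi_r(\omega)$ be the mean of $\Xi$ when the clusters not contained in $\la_r$ receive the spin $+$ and the others receive independent fair signs. It is non-decreasing in $r$ and depends only on the edges in $\la_{r+1}$. Put $\Xi_\infty=\E[\Xi\mid\omega]$.

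Fix an integer $R\ge4$ and suppose $|\de|\le bL^d$. For some $r\in[2L,RL)$, the sphere $\{|x|=r\}$ contains at most $2bL^{d-1}/R$ sites of $\de$. Let $J$ be the set of edges joining these sites to $\la_r^c$. Then $|J|\le j:=2dbL^{d-1}/R$. Let $\omega_J$ be obtained from $\omega$ by closing $J$.

The infinite cluster is unchanged, and every finite cluster of $\omega_J$ meeting $W_L$ lies in $\la_r$. At most $j$ additional clusters have been created. With probability at least $2^{-j}$, the pieces of each old cluster all receive the same sign. Hence
\[
\Xi_\infty(\omega)\le2^j\,\Xi_\infty(\omega_J)=2^j\,\Xi_{RL}(\omega_J).
\]
A fixed set $J$ is closed with conditional probability at least $e^{-2\beta|J|}$, given the other edges. Thus $\E\,\Xi_{RL}(\omega_J)\le e^{2\beta j}\,\E\,\Xi_{RL}$. The number of possible sets $J$ is at most $RL\,(CR^d)^j$. It follows that
\[
\E\Xi\le2RL\,\exp\Big(CL^{d-1}\frac{\log R}R\Big)\,\E\,\Xi_{RL}.
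\]
Finally, let $E$ be the event that all edges of the sphere $\{|x|=3RL+1\}$ are open. Given $E$, the edges inside have the wired FK law. By \eqref{mix}, for large $L$,
\[
\E\,\Xi_{RL}\le2\,\E[\Xi_{RL}\mid E]\le2\,\E[\Xi_{3RL}\mid E]=2\,\E^+_{\la_{3RL}}\Xi .
\]
Apply \eqref{ldp}, and then let $R\to\infty$.
\end{proof}

\begin{lemma}\label{volumes}
There is $C_1$ such that the following holds as $L\to\infty$, uniformly in $C_1\log L\le K\le(\log L)^2$.
\begin{enumerate}
\item $L^{1-d}\log\E e^{sV^-/L}\to\Phi(s)$ for each $s\ge0$.
\item $L^{1-d}\log\E e^{-sV^+/L}\to\Phi(s)-s$, uniformly in $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f=(m^*-\si_0)/(2m^*)$ we have $\Delta_f=Y_L-V^-$ and $\Delta_{1-f}=L^d-Y_L-V^+$. By Lemma \ref{replace}, both satisfy $\log\E e^{u\Delta/L}\le o(L^{d-1})$ for each real $u$. We now use Lemma \ref{infvol}, H\"older's inequality with an exponent tending to $1$, and the continuity of $\Phi$. This gives item 1, and item 2 for each fixed $s$.

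Both sides of item 2 are non-increasing in $s$, and the right side is continuous and tends to $-2d\tau_1$. So the convergence is uniform once we show that
\begin{equation}\label{empty}
\liminf_{L\to\infty} L^{1-d}\log\pee(V^+=0)\ge-2d\tau_1 .
\end{equation}
Fix $\alpha>0$, and line the $2d$ faces of $[-2\alpha L,(1+2\alpha)L]^d$ from inside with slabs of thickness $\alpha L$. Let $E$ be the event that none of these slabs is crossed in its thin direction by an open path. By FKG and \eqref{slab},
\[
\pee(E)\ge\exp\big(-(2d\tau_1+o(1))(1+4\alpha)^{d-1}L^{d-1}\big).
\]
On $E$, every cluster meeting $W_L$ is finite. Given $E$, all blocks at scale $K$ that meet $W_L$ are good with probability at least $1-L^de^{-cK}\ge1/2$, by \eqref{good}. In that case at most one large cluster meets $W_L$, and its spin is $-$ with probability $1/2$. Thus $\pee(V^+=0)\ge\pee(E)/4$. Letting $\alpha\to0$ gives \eqref{empty}.
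\end{proof}

From now on $K=\lceil C_2n^d\rceil$. By \eqref{sizes} we can choose $C_2$ so that the terms $e^{-cK}$ in Lemmas \ref{peierls} and \ref{replace} are at most $p^2$, and so that Lemma \ref{volumes} applies whenever $c/p\le L\le C/p^2$. If $f$ is $q-g_0$ or $q^--g_0$, then $\|f\|_\infty\le\ep$, and Lemma \ref{replace} gives
\begin{equation}\label{small}
\log\E e^{u\Delta_f}\le O^*(p^2L^d)\qquad\text{for }|u|\le n+1 .
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

We first prove \eqref{goal} under coexistence. For $f=q-g_0$ we have $f^+=0$ and $f^-=\delta$, so that $-\bar G=\Delta_f+\delta V^-$. Put $s=(1+\eta)\delta L$. By H\"older's inequality with exponent $1+\eta$ and \eqref{small}, it suffices to show that
\begin{equation}\label{meta}
\log\E e^{sV^-/L}\le Cp^2L^d .
\end{equation}
This is clear if $\delta\le p^2$, because $0\le V^-\le L^d/m^*$. So assume $\delta>p^2$. The condition $L\le(1-\eta)L_A$ then gives $0<s\le(1-\eta^2)s_*$ and $L\le s_*/p^2$.

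A large cluster with spin $-$ is finite. Hence $m^*V^-\le|\de|$, where $\de$ is as in Lemma \ref{peierls} with $\la=W_L$. Put $\alpha=(c_1m^*/s)^d$. On the event $m^*V^-\le\alpha L^d$ we have $sV^-/L\le c_1|\de|^{(d-1)/d}$. Therefore
\[
\E\big[e^{sV^-/L};\,m^*V^-\le\alpha L^d\big]\le e^{p^2L^d}.
\]
If $\alpha\ge1$, this event is certain and \eqref{meta} follows. Otherwise $s>c_1m^*$, so $L\ge c/p$ and Lemma \ref{volumes} applies. Since $\Phi(s_*)=0$ and $\alpha\ge(c_1m^*/s_*)^d$,
\[
\E\big[e^{sV^-/L};\,m^*V^->\alpha L^d\big]\le e^{-(s_*-s)\alpha L^{d-1}}\,\E e^{s_*V^-/L}\le e^{-cL^{d-1}}\le p^2 .
\]
This proves \eqref{meta}. So \eqref{logeq} holds in all cases.

We now deduce \eqref{maineq}. Let $P(t)=\pee(\T_A\ge t/q)$. Then
\begin{equation}\label{round}
\begin{gathered}
P(t)=F_A(L)\quad\text{with}\quad L=\big(\lceil(t/q)^{1/d}\rceil-1-n\big)_+,\\
0\le t-qL^d\le d(n+1)\,q^{1/d}t^{(d-1)/d},
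\end{gathered}
\end{equation}
where $F_A(0)=1$. If $t\le(1-\eta)t_A$, then $L\le(1-\eta/d)L_A$. So \eqref{logeq} gives
\[
|\log P(t)+t|\le(1+t)/4 .
\]
Away from the critical point it also gives $|\log P(t)+t|\le C\rho_A(1+t)$. At the critical point, \eqref{upper}, \eqref{lower} and \eqref{subg} give
\begin{equation}\label{critical}
|\log P(t)+t|\le Cnp^{1/d}t^{(d-1)/d}+O^*\big(tp\,\chi(L+5n)\big).
\end{equation}
By \eqref{chi}, the last term is $O^*((1+t)^2p^{1/8})$ if $d=2$, and $O^*((1+t)^2p^{1-2/d})$ if $d\ge3$. Note that $1-2/d>1/d$ for $d\ge4$. In every case, then, $|\log P(t)+t|\le C\rho_A(1+t)^2$. Using $|e^y-1|\le|y|e^{|y|}$ we conclude that
\[
|P(t)-e^{-t}|\le C\rho_A(1+t)^2e^{-3t/4}\le C\rho_Ae^{-t/2}.
\]
\qed

\subsection{Return time}

We prove Theorem \ref{rep}. Take $L$ as in \eqref{round}, let $W=W_L\setminus\la_{10n}$, and let $E=\bigcap_{x\in W}A_x^c$. By \eqref{overlap},
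\[
0\le\pee(E\mid A)-\pee(\ret_A\ge t/q\mid A)\le\sum_{0<|x|\le10n}\pee(A_x\mid A)\le e^{-c\ell}.
\]
Neither $E$ nor $G^W$ depends on the spins in $\ce_n$, and $\pee(\cdot\mid A)\le(\ep/p)\,\pee$ on $\fe_{\ce_n^c}$. By \eqref{lll} at $s=1$ and by \eqref{maineq},
\[
\pee(E\mid A)\le2(\ep/p)F_A(L)=O^*(e^{-t/2}).
\]
This proves the theorem for $t\ge C_3\ell$, if $C_3$ is large enough.

Let $t\le C_3\ell$. By Lemma \ref{cox} for $\pee(\cdot\mid A)$,
\[
|\pee(E\mid A)-e^{-t}|\le O^*(p^2L^d)+(\ep/p)\,\E|G^W-t| .
\]
We have $|G^W-G|=O^*(pL^{d-1})$, and $|\E G-t|$ is bounded in \eqref{round}. By Lemma \ref{field} and \eqref{second}, $\Var G=O^*(p^2L^d\chi(L+5n))$. Since $\chi(r)\le Cr^{d-1/4}$ in all cases, each of these terms is $O^*(p^c)$. The total error is thus at most $e^{-c\ell}$. As $t\le C_3\ell$, this is at most $e^{-ct}e^{-c\ell}$ with a smaller $c$.
\qed

\subsection{Proof of Theorem \ref{opt}}

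At the critical point in $d=3$ we have $P(1)\le1/2$. So with probability at least $1/2$, the variable $\T_A$ takes one of at most $q^{-1/3}$ values. Its law has an atom of mass at least $q^{1/3}/2$, and hence $D_A\ge q^{1/3}/4$.

For the other cases, let $\mu(t)=-t^{-1}\log P(t)$. This function would be constant for an exponential law. Since $P(2)\ge c$, we have
\begin{equation}\label{mu}
D_A\ge c\,t\,|\mu(t)-\mu(t')|\qquad\text{for }0<t<t'\le2 .
\end{equation}
Suppose $\rho_A=np^{1/d}$. For $t\in\{1,2\}$, the rounding in \eqref{round} dominates all other errors in \eqref{upper} and \eqref{lower}. It gives $\mu(t)=1-(1+o(1))\,dn(q/t)^{1/d}$. Now apply \eqref{mu} with $t=1$ and $t'=2$.

It remains to treat the all-plus pattern at the critical point in $d=2$. Take $L$ corresponding to $t=1$, so that $L\asymp p^{-1/2}$, and let $M=\sum_{y\in W_L}\si_y$. By FKG,
\[
\E[\si_y;A_x]\ge p\,\E[\si_y\mid\si_x=1]=p\,\E\si_x\si_y .
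\]
By GHS, the magnetization is subadditive in nonnegative fields. Hence
\[
\E[\si_y;A_x\setminus B_x]\le(p-q)\,\E[\si_y\mid\si\equiv1\text{ on }x+\la_{2n}]\le(p-q)\sum_{z\in x+\la_{2n}}\E\si_y\si_z .
\]
Also $\E[g_x\si_y]=\E[\si_y;B_x]$ for $y\notin x+\la_{2n}$, and the remaining sites $y$ contribute $O(n^2p)$ to $\E[g_xM]$. Since $p-q\le e^{-cn}p$, summing gives $\Cov(G,M)\ge cpL^{15/4}$. As $\Var M\le CL^{15/4}$, the Cauchy--Schwarz inequality yields
\[
\Var G\ge cp^2L^{15/4}\ge cp^{1/8}.
\]
By \eqref{subg}, $\E|\bar G|^3=O^*(p^{3/16})$. Using $e^{-y}\ge1-y+y^2/2-|y|^3/6$, we get $\log\E e^{-\bar G}\ge cp^{1/8}$. Then \eqref{both} shows that $\mu(1)\le1-cp^{1/8}$.

On the other hand, let $t_0=e^{-C_4n}$. By \eqref{critical},
\[
|\mu(t_0)-1|\le Cn(p/t_0)^{1/2}+e^{Cn}p^{1/8}t_0^{7/8},
\]
which is $o(p^{1/8})$ if $C_4$ is large enough. Apply \eqref{mu} with $t=t_0$ and $t'=1$.
\qed

\subsection{Proof of Theorem \ref{tail}}

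If $L\le L_A/2$, then $I_A(L)=qL^d$, and both statements follow from \eqref{logeq}. So let $\delta>0$ and $L>L_A/2\ge s_*/(2p)$. Then $I_A(L)\ge q^-L^d$. Since $\Phi(s)\le(s-s_*)_+$, we also have $I_A(L)\ge s_*L^{d-1}/2$. In view of \eqref{sizes}, \eqref{taileq2} therefore follows from \eqref{taileq}.

We write $\mathcal E$ for any quantity of the form $o(L^{d-1})+O^*(p^2L^d)$. By \eqref{both},
\[
\log F_A(L)=\log\E e^{-G}+\mathcal E .
\]
For $f=q^--g_0$ we have $f^+=-\delta$ and $f^-=0$, so that $q^-L^d-G=\Delta_f-\delta V^+$. Let $r=1+1/n$. Since $V^+\ge0$, H\"older's inequality gives
\begin{align*}
\E e^{\Delta_f-\delta V^+}&\le\big(\E e^{-\delta V^+}\big)^{1/r}\big(\E e^{(n+1)\Delta_f}\big)^{1/(n+1)},\\
\E e^{-\delta V^+}\le\E e^{-\delta V^+/r}&\le\big(\E e^{\Delta_f-\delta V^+}\big)^{1/r}\big(\E e^{-n\Delta_f}\big)^{1/(n+1)}.
\end{align*}
Together with \eqref{small}, this yields
\begin{equation}\label{sandwich}
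r\log\E e^{-\delta V^+}+\mathcal E\le\log\E e^{-G}+q^-L^d\le r^{-1}\log\E e^{-\delta V^+}+\mathcal E .
\end{equation}
Recall that $I_A(L)=q^-L^d+L^{d-1}(\delta L-\Phi(\delta L))$, and that the last bracket lies in $[0,2d\tau_1]$. If $L\le p^{-2}$, then \eqref{taileq} follows from \eqref{sandwich} and item 2 of Lemma \ref{volumes}.

If $L>p^{-2}$, then $L^{d-1}\le p^2L^d$, so $I_A(L)=q^-L^d+\mathcal E$. The upper bound in \eqref{taileq} follows from \eqref{sandwich} and $V^+\ge0$. For the lower bound, $G$ depends only on the spins in a cube of side at most $2L$. Changing the boundary condition and applying Jensen's inequality, we obtain
\[
\E e^{-G}\ge e^{-CL^{d-1}}\,\E^-e^{-G}\ge e^{-CL^{d-1}-q^-L^d}.
\]
This completes the proof.
\qed

\end{document}
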